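\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ex}{\mathbf{E}}
\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\var}{\mathbf{Var}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hull}{\widehat{\mathcal{C}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Bin}{Bin}

\title{The bondage number of a random graph\\ is usually its minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bondage number $b(G)$ is the least number of edges whose deletion increases the domination number of $G$. Mitsche, P\'erez-Gim\'enez and Pra{\l}at showed that $b(\sG(n,p))=\Theta(pn)$ for $n^{-1/3+\eps}\le p\le1-\eps$, provided that a certain expected number of dominating sets is superpolynomial. We determine the bondage number exactly, almost down to the connectivity threshold. Once the average degree is much larger than $\log n(\log\log n)^9$, the bondage number equals the minimum degree at almost every step of the random graph process, and the only optimal strategy is to isolate a vertex. The same holds for $\sG(n,p)$ with no further hypothesis when $p\le n^{-2/3}$, and the exponent $2/3$ is best possible. For $n^{-1/2+\eps}\le p\le1-\eps$ we show, again with no further hypothesis, that the bondage number has order $\min\{X,pn\}$, where $X$ is the number of minimum dominating sets.
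\end{abstract}

\section{Introduction}

Two models of random graphs on the vertex set $V=[n]$ appear in this paper. In the \textbf{random graph process}, the edges of $K_n$ are listed in a uniformly random order, and $\G(n,m)$ is formed by the first $m$ of them. In the \textbf{binomial random graph} $\sG(n,p)$, each pair of vertices is an edge with probability $p=p_n$, independently of all other pairs. We refer to~\cite{JLR} for background on both.

\medskip

Limits are taken as $n\to\infty$, logarithms are natural, and $a_n\ll b_n$ means $a_n=o(b_n)$. An event holds \textbf{asymptotically almost surely} (\textbf{a.a.s.}) if its probability is $1-o(1)$, and \textbf{with extreme probability} (\textbf{w.e.p.}) if its probability is $1-n^{-\omega(1)}$. Our w.e.p.\ estimates are uniform, so we may intersect polynomially many of them.

\bigskip

We write $N(u)$ for the neighbourhood of a vertex $u$, $N[u]=N(u)\cup\{u\}$, and $\delta(G)$, $\Delta(G)$ for the minimum and maximum degree. A set $D$ is \textbf{dominating} if it meets $N[u]$ for every $u$, and the least size of such a set is the \textbf{domination number} $\gamma(G)$. The \textbf{bondage number} is
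\[
b(G)=\min\{|A|: A\subseteq E(G),\ \gamma(G-A)>\gamma(G)\}.
\]
It goes back to Bauer et al.~\cite{Bauer} and Fink et al.~\cite{Fink}, whose bounds give $b(G)\le\Delta(G)+\delta(G)-1$ for graphs without isolated vertices. The literature is surveyed in~\cite{Xu}.

The domination number of $\sG(n,p)$ is concentrated on two values for $p\ge n^{-2/3}\log^3n$. This was proved by Bohman, Warnke and Zhu~\cite{BWZ}, following work on denser graphs in~\cite{WG,GLS}, and they also showed that it fails in general below $n^{-2/3}$. The bondage number of random graphs was studied by Mitsche, P\'erez-Gim\'enez and Pra{\l}at~\cite{MPP}. They obtained the upper bound $(2+o(1))pn$ and, for $p\ge n^{-1/3+\eps}$ and under a hypothesis recalled below, a lower bound of the same order. We know of no later improvement.

\section{Results}

Throughout, $\eps>0$ is a constant, on which implied constants may depend, and
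\begin{equation}\label{eq:range}
pn\gg\log n\,(\log\log n)^9\qquad\text{and}\qquad p\le1-\eps.
\end{equation}
Let $X_k$ count the dominating sets of size $k$ in $\sG(n,p)$, and put
\[
f(n,k,p)=\ex X_k=\binom nk\big(1-(1-p)^k\big)^{n-k},\qquad r^*=\min\{k: f(n,k,p)>1/(pn)\}.
\]
The main theorem of~\cite{MPP} says that a.a.s.\ $b(\sG(n,p))=\Theta(pn)$ if $n^{-1/3+\eps}\le p\le1-\eps$ and the condition $f(n,r^*,p)\ge n^{\omega(1)}$ holds for both $n$ and $n-1$.

Call a graph $G$ \textbf{tight} if $b(G)=\delta(G)$ and every set of $\delta(G)$ edges whose deletion increases $\gamma(G)$ consists of all the edges at one vertex.

\subsection{Random Graph Process}

Each time the domination number drops during the process, the bondage number returns to $1$. So the graph cannot be tight at every step. It is, however, tight at almost every step.

\begin{thm}\label{thm:process}
Let $n\log n(\log\log n)^9\ll M\le\binom n2$. Then a.a.s.\ $\G(n,m)$ is tight for all but $o(M)$ values of $m\le M$.
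\end{thm}

\subsection{Binomial Random Graph}

\begin{thm}\label{thm:binomial}
Suppose that $p$ satisfies~\eqref{eq:range}, and let $G=\sG(n,p)$.
\begin{itemize}
\item[(i)] If $p\ll n^{-2/3}\log^{4/3}n$, then a.a.s.\ $G$ is tight. In particular, $b(G)=\delta(G)\sim pn$.
\item[(ii)] If $p\gg n^{-2/3}\log^2n$ and $f(n,r^*,p)\ge(pn)^5$, then a.a.s.\ $\gamma(G)=r^*$ and $G$ is tight.
\item[(iii)] If $p\ge n^{-1/2+\eps}$, then a.a.s.\ $b(G)=\Theta(\min\{X,pn\})$, where $X$ is the number of minimum dominating sets of $G$.
\end{itemize}
\end{thm}

Part~(ii) contains the main theorem of~\cite{MPP}. The lower bound in~\eqref{eq:range} is optimal up to the power of $\log\log n$, since a.a.s.\ $\delta(G)=0$ when $pn\le(1-\eps)\log n$. The upper bound in~(i) is optimal up to a power of $\log n$, by Remark~\ref{rem:sharp}. We do not claim that the exponents $9$ and $5$ are optimal. We also leave open the value of $b(G)$ for those $p$ between $n^{-2/3}$ and $n^{-1/2+\eps}$ that are covered by neither (i) nor~(ii).

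\subsection{General Result}

Theorem~\ref{thm:process} and Theorem~\ref{thm:binomial}(i) rest on the following statement. It says that a random graph is tight unless its domination number has dropped very recently.

\begin{thm}\label{thm:general}
For every $\eps>0$ there is a constant $C$ with the following property. Let $p$ satisfy~\eqref{eq:range}, let $G=\sG(n,p)$, and obtain $G^-$ from $G$ by deleting each edge independently with probability $\eta=Cp/\log^2(pn)$. Then a.a.s.\ $G$ is tight or $\gamma(G^-)>\gamma(G)$.
\end{thm}

The argument in~\cite{MPP} relies on the concentration of $X_{r^*}$, which is not available in sparse graphs. We group the minimum dominating sets into clusters of nearly equal sets, and count clusters instead. Harris' inequality shows that a typical cluster covers hardly more vertices than one of its members. Consequently, if there are few clusters, then passing to $G^-$ destroys them all. If there are many, a martingale and a symmetry argument show that they are spread evenly over all vertices, pairs and triples, and this makes $G$ tight.

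Several ingredients come from earlier work. Our final count refines the division into heavy and light damage in~\cite{MPP}. Random edge deletion was used to destroy dominating sets in~\cite{GLS}. The need to estimate the probability that two sets dominate each other was identified in~\cite{BWZ}, where this is done by a different method. Combining a weak second moment bound with concentration is due to Frieze~\cite{Frieze}. Clustering through a gap in the possible overlaps is familiar for independent sets~\cite{CE,GS}. Closest to our approach is the recent work of Chen and Guo~\cite{CG}, who use clusters of maximum independent sets, their common cores and exchangeability to prove anti-concentration of the independence number.

\bigskip

Section~\ref{sec:prelim} collects basic estimates and derives Theorem~\ref{thm:process} from Theorem~\ref{thm:general}. Section~\ref{sec:second} deals with pairs of dominating sets, and Section~\ref{sec:clusters} with clusters. Theorems~\ref{thm:general} and~\ref{thm:binomial} are proved in Sections~\ref{sec:general} and~\ref{sec:binomial}.

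\section{Preliminaries}\label{sec:prelim}

We use the following inequalities; see~\cite{JLR} for the first two.
\begin{itemize}
\item \textbf{Chernoff.} If $W$ is binomial with mean $\mu$, then $\pr(|W-\mu|\ge\xi\mu)\le2e^{-\xi^2\mu/3}$ for $0<\xi\le1$, and $\pr(W\ge t)\le(e\mu/t)^t$ for $t>0$.
\item \textbf{Harris.} If $Y$ is a non-decreasing and $Z$ a non-increasing function of independent indicators, then $\ex(YZ)\le\ex Y\,\ex Z$.
\item \textbf{Freedman}~\cite{Freedman}. If a martingale has increments at most $a$ in absolute value, and their conditional variances sum to at most $v$, then it ends at distance at least $t$ from its start with probability at most $2\exp(-t^2/(2v+2at))$.
\item \textbf{Efron--Stein.} Let $Z$ be a function of independent variables $Y=(Y_i)$, let $Z^{(i)}$ be its value after resampling $Y_i$, and let $V_+=\sum_i\ex[(Z-Z^{(i)})_+^2\mid Y]$. Then $\var Z\le\ex V_+$, and $\ex e^{\lambda(Z-\ex Z)}\le\ex e^{2\lambda^2V_+}$ for $\lambda>0$. The latter is~\cite[Theorem~2]{BLM} with its free parameter equal to $1/(2\lambda)$.
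\end{itemize}
Also, for a non-negative integer variable $W$ and integers $m\ge t\ge1$, Markov's inequality gives
\begin{equation}\label{eq:moment}
\ex\binom Wt\le\frac{2\mu^t}{t!}\quad\Longrightarrow\quad\pr(W\ge m)\le2\Big(\frac{e\mu}m\Big)^t.
\end{equation}

\medskip

Unless stated otherwise, $G=\sG(n,p)$, where $p$ satisfies~\eqref{eq:range} and $n$ is large. We pass to subsequences freely when distinguishing ranges of $p$. Write $f(k)=f(n,k,p)$ and
\[
d=pn,\qquad \ell=\log d,\qquad s=\frac{\ell}{-\log(1-p)}=\Theta\Big(\frac{n\ell}d\Big),\qquad r_0=\min\{k:f(k)\ge1\}.
\]
Note that $f(k)$ increases with $k$ for $k<n/2$, and that $\pr(\gamma(G)\le k)\le f(k)$. We also set
\[
L=\begin{cases}\ell^{3/4}&\text{if }d\ge\log^2n,\\ 1&\text{otherwise,}\end{cases}\qquad
\beta=\frac{L^2}{\ell\log n},\qquad\Lambda=\beta Ls,\qquad\Gamma=\frac{s\ell^5}{d^2}=\Theta\Big(\frac{n\ell^6}{d^3}\Big).
\]
In both cases of the definition of $L$, \eqref{eq:range} implies
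\begin{equation}\label{eq:param}
d\gg\ell^9\log n,\qquad \frac1d\le\beta\le\ell^{-1/2},\qquad\log\frac{\beta n}s\gg L,\qquad\log n+\Gamma\ll\Lambda\ll s\ell.
\end{equation}
(To see that $\Lambda\gg\log n$, note that $\Lambda=\Omega(\log^{5/4}n)$ if $d\ge\sqrt n$, and $s=\Omega(\sqrt n)$ otherwise.)

\begin{lem}\label{lem:first}
We have $r_0\sim s$, and $f(k)=o(1)$ if $k\le(1-\xi)s$ for a constant $\xi>0$. Moreover, for $|k-r_0|\le2/p$ the following hold.
\begin{itemize}
\item[(i)] $(1-p)^k=\Theta(\ell^2/d)$ and $f(k+1)/f(k)=\exp(\Theta(\ell^2))$.
\item[(ii)] If $t>0$ is a constant and $p'=(1-tp/\ell^2)p$, then $f(n,k,p)/f(n,k,p')=\exp(\Theta(t\ell))$, with implied constants independent of $t$.
\end{itemize}
\end{lem}
\begin{proof}
We have $(1-p)^k=d^{-k/s}$ and, for $k=\Theta(s)$,
\begin{equation}\label{eq:logf}
\log f(k)=(1+o(1))k\ell-(1+o(1))n(1-p)^k.
\end{equation}
Since $s\ell=\Theta(n\ell^2/d)$, this tends to $-\infty$ at $k=\lfloor(1-\xi)s\rfloor$ and to $+\infty$ at $k=\lceil s\rceil$. The first two claims follow. Applying~\eqref{eq:logf} to $r_0-1$ and $r_0$ gives $n(1-p)^{r_0}=\Theta(s\ell)$, and hence the first part of~(i). The second part follows from
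\[
\frac{f(k+1)}{f(k)}\sim\frac nk\Big(1+\frac{p(1-p)^k}{1-(1-p)^k}\Big)^{n-k-1}.
\]
For (ii), the interval $[p',p]$ has length $\Theta(t/s^2)$, and on it the derivative of $\log f(n,k,x)$ in $x$ is $\Theta(nk(1-x)^k)=\Theta(s^2\ell)$.
\end{proof}

An integer $r$ is \textbf{admissible} if $|r-r_0|\le1/p$ and $|\log f(r)|\le\Lambda$. For such $r$ we write
\[
\rho=r/n=\Theta(\ell/d),\qquad\theta=(1-p)^r=\Theta(\ell^2/d),
\]
and \eqref{eq:param} and~\eqref{eq:logf} give $n\theta\sim r\ell$.

A vertex $u\notin W$ is \textbf{private} for a set $W$ if it has exactly one neighbour in $W$. The edge from $u$ to that neighbour is a \textbf{private edge} of $W$.

\begin{lem}\label{lem:typical}
The following hold w.e.p., and (iii) holds with probability $1-e^{-\Omega(s\ell)}$.
\begin{itemize}
\item[(i)] All degrees are $(1+o(1))d$.
\item[(ii)] Every set $W$ with $\big||W|-r_0\big|\le2/p$ has $\Omega(s\ell^2)$ private vertices.
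\item[(iii)] Every set of size at least $r_0-1/p$ has $O(s\ell^2)$ private vertices, and every set of size at least $1.4s$ has at most $10s$.
\item[(iv)] Every set $R$ of size $j\le2\beta s$ has at least $3jd\ell^{-3/4}$ neighbours outside $R$.
\end{itemize}
\end{lem}
\begin{proof}
Each part is Chernoff's bound followed by a union bound, and (i) is immediate. In~(ii), the count is binomial with mean $\Theta(s\ell^2)$, and there are $e^{O(s\ell)}$ sets.

For (iii) we count the vertices outside $W$ with at most one neighbour in $W$. This count cannot grow when $W$ grows, so only the sizes $\lceil r_0-1/p\rceil$ and $\lceil1.4s\rceil$ matter. The first is handled as in~(ii). For the second the mean is $sd^{-0.4+o(1)}$, so each of the $d^{(1.4+o(1))s}$ sets fails with probability at most $d^{-(4-o(1))s}$.

In (iv), the mean is at least $\frac12\min\{jd,n\}$, which is much larger than $jd\ell^{-3/4}$ because $jd=O(n\ell^{1/2})$. So a given set fails with probability $\exp(-\Omega(\min\{jd,n\}))$. There are at most $\min\{n^j,e^{o(n)}\}$ sets of size $j$, and $d\gg\log n$.
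\end{proof}

The upper bound on the bondage number holds in the whole range~\eqref{eq:range}.

\begin{lem}\label{lem:upper}
A.a.s.\ $b(G)\le\delta(G)$.
\end{lem}
\begin{proof}
Let $u^*$ be the vertex of minimum degree with the least label. Fix a vertex $u$ and an integer $k\sim d$, and condition on $H=G-u$ and on $\deg u=k$. The event $u^*=u$ is then either impossible or equivalent to $N(u)\supseteq B$, for a set $B$ determined by $H$ and $k$. If $|B|\ge k/2$, it has probability at most $(k/(n-1))^{k/2}=o(1/n)$, so this case can be ignored.

Otherwise, condition also on $u^*=u$. Now $N(u)\setminus B$ is a uniformly random subset of $V(H)\setminus B$ of a given size, which is at least $k/2$. Let $D$ be a minimum dominating set of $H$. We may assume $|D|\ge s/2$, since $|D|\ge\gamma(G)-1$ and a.a.s.\ $\gamma(G)\ge2s/3$. So $N(u)$ misses $D$ with probability at most $(1-s/(2n))^{k/2}=o(1)$. Hence a.a.s.\ $\gamma(G)\le\gamma(G-u^*)$, whereas isolating $u^*$ gives a graph with domination number $\gamma(G-u^*)+1$.
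\end{proof}

For the lower bound we use a property that is preserved when edges are added. Given a set $A$ of pairs of vertices, let $N_A(u)=\{v:uv\in A\}$ and $a_u=|N_A(u)|$. A graph $G$ is \textbf{$(r,k)$-robust} if the following holds whenever $|A|\le k$, the vertex $x$ maximizes $a_x$, and the vertex $y$ has $a_y\le2$: there is an $r$-set $D\ni y$ such that every vertex outside $D\cup\{x\}$ has a neighbour in $D$ in the graph $G-A$.

\begin{lem}\label{lem:tight}
If a graph $G$ is $(r,k)$-robust, $\gamma(G)\ge r$ and $b(G)\le\delta(G)\le k$, then $\gamma(G)=r$ and $G$ is tight.
\end{lem}
\begin{proof}
Let $A\subseteq E(G)$ with $|A|\le\delta(G)$, and suppose that $G-A$ has no isolated vertex. It suffices to show that $\gamma(G-A)\le r$. Let $x$ maximize $a_x$. In $G-A$, the vertex $x$ has $t\ge\max\{1,|A|-a_x\}$ neighbours, and the sum of $a_y$ over these neighbours is at most $2(|A|-a_x)\le2t$. So one of them has $a_y\le2$. The corresponding set $D\ni y$ dominates all of $G-A$, including $x$.
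\end{proof}

We end the section by showing that Theorem~\ref{thm:general} implies Theorem~\ref{thm:process}.

\begin{proof}[Proof of Theorem~\ref{thm:process}]
Let $N=\binom n2$ and $p=M/N$. Fix $0<\xi<1/4$, and let $J=[\xi p,(1-\xi)p]$ and $g(x)=\ex\gamma(\sG(n,x))$. The function $g$ is non-increasing. By Theorem~\ref{thm:general}, for some $z=O(p^2/\ell^2)$ and uniformly in $x\in J$,
\[
\pr(\sG(n,x)\text{ is not tight})\le g(x-z)-g(x)+o(1).
\]
Completing a fixed set of $\lceil\ell/x\rceil$ vertices by those it fails to dominate shows that $g(x)=O(\ell/p)$ for $x\ge\xi p/2$. Hence the integral of the left side over $J$ is at most $z\,g(\xi p/2)+o(p)=o(p)$. This integral equals
\[
\sum_m\pr(\G(n,m)\text{ is not tight})\int_J\binom Nmx^m(1-x)^{N-m}\,dx.
\]
For $2\xi M\le m\le(1-2\xi)M$, the last integral is $(1-o(1))/(N+1)$, by Chebyshev's inequality for the beta distribution. So the expected number of $m\le M$ for which $\G(n,m)$ is not tight is at most $4\xi M+o(M)$. As $\xi$ is arbitrary, Markov's inequality completes the proof.
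\end{proof}

\section{Second moment ingredients}\label{sec:second}

A family of $r$-sets is \textbf{separated} if any two members satisfy $|D\cap D'|\le\beta r$ or $|D\setminus D'|\le\beta r$. A graph is \textbf{$r$-separated} if its dominating $r$-sets form a separated family.

\begin{prop}\label{prop:pairs}
Let $r$ be admissible and $f=f(r)$.
\begin{itemize}
\item[(i)] W.e.p.\ $G$ is $r$-separated.
\item[(ii)] $\ex X_r^2\le(1+o(1))e^{O(\Gamma)}(f^2+f)$.
\item[(iii)] If $d^{10}\ge n$ and $f=O(d^5)$, then a.a.s.\ any two distinct dominating $r$-sets share at most $\beta r$ vertices.
\end{itemize}
\end{prop}
\begin{proof}
Take $r$-sets $D,D'$ with $|D\setminus D'|=j$ and $|D\cap D'|=i=r-j$. Let $P_j$ be the probability that $D'$ is dominating given that $D$ is, and let $T_j=\binom rj\binom{n-r}jP_j$. The expected number of ordered pairs of dominating sets of this type is $fT_j$.

Condition on $D$ being dominating. The sets $N(u)\cap D$, for $u\notin D$, become independent binomial sets conditioned to be non-empty, and the other pairs are unaffected. A vertex outside $D\cup D'$, or in $D\setminus D'$, has no neighbour in $D'$ with probability, respectively,
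\[
\theta_1=\frac{\theta(1-\theta^{j/r})}{1-\theta}\qquad\text{or}\qquad\theta_2=(1-p)^i\Big(1-\frac p{1-\theta}\Big)^j=\theta(1-O(\ell\theta)).
\]
We claim that
\begin{equation}\label{eq:Pj}
P_j\le(1-\theta_1)^{n-r-j}(1-\theta_2)^j.
\end{equation}
The vertices outside $D\cup D'$ behave independently of each other and of the edges inside $D\cup D'$. Let $y\in D\setminus D'$, and reveal $N(y)\cap D'$. For $x\in D'\setminus D$, the sets $N(x)\cap(D\setminus\{y\})$ remain independent. Each is unconditioned if $xy$ is an edge, and conditioned to be non-empty otherwise. By Harris' inequality, the second law stochastically dominates the first. So the probability that $D'$ dominates any given set of other vertices of $D\setminus D'$ is largest when $N(y)\cap D'=\emptyset$. That event is therefore negatively correlated with $y$ being dominated, and~\eqref{eq:Pj} follows by induction.

Suppose first that $j\le r/30$. By concavity, $1-\theta^{j/r}\ge(30-o(1))j/r$. As $n\theta\sim r\ell$, we get $P_j\le d^{-(30-o(1))j}$. If also $j\ge n/d^{10}$, then $\binom rj\binom{n-r}j\le(en/j)^{2j}\le d^{21j}$. For smaller $j$ we use $P_j\le1$. Thus
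\begin{equation}\label{eq:close}
T_j\le d^{-8j}\quad\text{for }\frac n{d^{10}}\le j\le\frac r{30},\qquad\qquad\sum_{0\le j<n/d^{10}}T_j\le e^{O(n\ell/d^{10})}\le e^{O(\Gamma)}.
\end{equation}

Suppose now that $i\le29r/30$. Let $Y$ be the size of the intersection of $D$ with a uniformly random $r$-set. Comparing~\eqref{eq:Pj} with $(1-\theta)^{n-r}$, and using $r\ell\theta^2=O(\Gamma)$, we obtain
\begin{equation}\label{eq:far}
T_j\le fe^{O(\Gamma)}\pr(Y=i)e^{\psi(i)},\qquad\text{where }\psi(i)=2n\theta^2(\theta^{-i/r}-1).
\end{equation}
The ratio $\psi(i)/i$ increases with $i$. Evaluating it at $29r/30$ and at $r/\ell$ shows that $\psi(i)=o(i)$ throughout, and that $\psi(i)\le ti$ for $i\le r/\ell$, where $t=O(\theta\ell^2)$. Since $\ex\binom Yi\le\binom ri\rho^i$, we have
\begin{equation}\label{eq:hyp}
\pr(Y=i)e^{\psi(i)}\le(3r\rho/i)^i\quad(i\ge1),\qquad\ex e^{tY}\le\big(1+\rho(e^t-1)\big)^r=e^{O(\Gamma)}.
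\end{equation}
Hence the sum of $\pr(Y=i)e^{\psi(i)}$ over $i\le29r/30$ is at most $e^{O(\Gamma)}+\sum_{i\ge1}(3\ell\rho)^i=e^{O(\Gamma)}+o(1)$. Together with~\eqref{eq:close} and~\eqref{eq:far}, this proves~(ii).

If $\beta r<i\le29r/30$, then \eqref{eq:param}, \eqref{eq:far} and~\eqref{eq:hyp} give $fT_j\le e^{2\Lambda+O(\Gamma)}(3\rho/\beta)^{\beta r}=e^{-\omega(\Lambda)}$. If $\beta r<j\le r/30$, then $j\ge n/d^{10}$ and $fT_j\le e^\Lambda d^{-8\beta r}=e^{-\omega(\Lambda)}$. As $\Lambda\gg\log n$, this proves~(i). In~(iii), the remaining pairs have expected number at most $f\sum_{j\ge1}d^{-8j}=o(1)$.
\end{proof}

In sparse graphs $\Gamma$ is large, but the bound in~(ii) still locates $\gamma(G)$ well enough.

\begin{lem}\label{lem:location}
Let $p\le n^{-1/2}$ and $w=s\ell^6/d+\ell^3\sqrt s$. Every $r$ with $|r-r_0|\le2w$ is admissible, and a.a.s.\ $|\gamma(G)-r_0|\le w$.
\end{lem}
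\begin{proof}
By~\eqref{eq:param} and $s\ge\sqrt n$, we have $w\ll1/p$ and $w\ell^2\ll s/(\ell\log n)\le\Lambda$. So the first claim follows from Lemma~\ref{lem:first}(i). That lemma also shows that $\gamma=\gamma(G)$ is a.a.s.\ at least $r_0-1$, and that $\pr(\gamma<r_0-1/p)\le e^{-\Omega(s\ell)}$.

Apply the Efron--Stein inequalities to $Z=-\gamma$, as a function of the edge indicators. Changing one pair raises $\gamma$ by at most one, and only if that pair is a private edge of every minimum dominating set. So $V_+\le n$ always and, by Lemma~\ref{lem:typical}(iii), $V_+=O(s\ell^2)$ with probability $1-e^{-\Omega(s\ell)}$. In particular $\var\,\gamma=O(s\ell^2)=o(w^2)$. Let $\lambda=1/d+1/\sqrt s$. Then $\lambda^2n\ll s\ell$, so
\[
e^{\lambda(\ex\gamma-r_0)}\,\pr(\gamma\le r_0)\le\ex e^{2\lambda^2V_+}\le2e^{O(\lambda^2s\ell^2)}.
\]
By Proposition~\ref{prop:pairs}(ii) and the Cauchy--Schwarz inequality, $\pr(\gamma\le r_0)\ge e^{-O(\Gamma+1)}$. Therefore $\ex\gamma-r_0\le O((\Gamma+1)/\lambda+\lambda s\ell^2)=o(w)$, and Chebyshev's inequality finishes the proof.
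\end{proof}

\section{Clusters of dominating sets}\label{sec:clusters}

In a separated family, sharing more than $r/2$ vertices is an equivalence relation, because $\beta=o(1)$. Its classes are the \textbf{clusters}. The \textbf{hull} $\hull$ of a cluster $\cC$ is the union of its members.

Given $r$, a graph and a set $I$ of vertices, let $\Phi(I)$ be the largest number of dominating $r$-sets that contain $I$ and pairwise share at most $r/2$ vertices. Put $\Phi=\Phi(\emptyset)$. In an $r$-separated graph, $\Phi(I)$ is the number of clusters having a member that contains $I$. Fix a linear order on all $r$-sets, and take from each of these clusters its first member containing $I$. We denote the resulting family by $\cR(I)$, so that $|\cR(I)|=\Phi(I)$.

A graph is \textbf{good} if its domination number $r$ is admissible, it is $r$-separated, and its maximum degree is at most $2d$. For a good graph, with this value of $r$, let
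\[
h=\frac1\Phi\sum_{\cC}\big(|\hull|-r\big),
\]
and let $h=0$ for all other graphs. The next lemma is the key step of the paper.

\begin{lem}\label{lem:hull}
$\ex h(G)\le nd^{-\omega(1)}$.
\end{lem}
\begin{proof}
If $G$ is good and $D$ is a minimum dominating set with cluster $\cC(D)$, put $\mu_G(D)=1/(\Phi\,|\cC(D)|)$. In all other cases put $\mu_G(D)=0$. Then $\sum_D\mu_G(D)\le1$ and $h(G)=\sum_D\mu_G(D)|\hull(D)\setminus D|$. These weights are monotone:
\begin{equation}\label{eq:mono}
\text{if $H$ is a spanning subgraph of $G$ and $D$ dominates $H$, then $\mu_H(D)\ge\mu_G(D)$.}
\end{equation}
Indeed, if $\mu_G(D)>0$, then $\gamma(H)=|D|$ and $H$ is good, and neither the number of clusters nor the cluster of $D$ is larger in $H$ than in $G$.

Suppose that $\mu_G(D)>0$, $|D|=r$, and $z\in D''\setminus D$ for some $D''\in\cC(D)$. Join two vertices of $D\triangle D''$ if their distance in $G$ is at most two, and let $Q$ be the component of $z$. Every closed neighbourhood meets at most one component, so both $D\triangle Q$ and $D''\triangle Q$ are dominating. Their sizes add up to $2\gamma(G)$, so both have size $r$. Thus we have found a triple $(z,Q,\tau)$ and an integer $1\le j\le\beta r$ such that
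\begin{equation}\label{eq:triple}
z\in Q,\qquad|Q\cap D|=|Q\setminus D|=j,\qquad\tau\text{ is a tree with }Q\subseteq V(\tau)\text{ and }|V(\tau)|\le4j,
\end{equation}
and for which $\tau\subseteq G$ and $D'=D\triangle Q$ is dominating.

Now fix a set $D$ of admissible size and a triple satisfying~\eqref{eq:triple}. Let $R=Q\cap D$ and $m_j=jd\ell^{-3/4}$. Split the neighbours of $R$ outside $V(\tau)$ into the set $U_0$ of those in $D$ and the set $U_1$ of those not in $D$. Let $\mathcal E_0$ be the event that $|U_0|\ge m_j$, and $\mathcal E_1$ the event that $|U_1|\ge m_j$ and $D'$ dominates $U_1$. If Lemma~\ref{lem:typical}(iv) holds and $D'$ is dominating, then $\mathcal E_0$ or $\mathcal E_1$ occurs. Write $W=\mu_G(D)1_{\{\tau\subseteq G\}}$.

For $\mathcal E_0$, reveal all pairs except those between $R$ and $D\setminus V(\tau)$. The hidden pairs affect neither $\tau$ nor whether $D$ is dominating, so $W$ is a non-increasing function of them by~\eqref{eq:mono}. The event $\mathcal E_0$ is increasing in them, and has probability at most $\pr(\Bin(jr,p)\ge m_j)\le e^{-m_j}$. By Harris' inequality, $\ex(W1_{\mathcal E_0})\le e^{-m_j}\ex W$.

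For $\mathcal E_1$, first reveal the pairs meeting $R$, which determine $U_1$. Then reveal all other pairs except those between $U_1$ and $D'$. Since $R$ already dominates $U_1$, the hidden pairs again affect neither $\tau$ nor whether $D$ is dominating, and $W$ is non-increasing in them. The event that $D'$ dominates $U_1$ is increasing and has conditional probability $(1-\theta)^{|U_1|}$. Hence $\ex(W1_{\mathcal E_1})\le e^{-\theta m_j}\ex W$.

A subtree is determined by a closed walk that traverses each of its edges twice. So in a graph with maximum degree at most $2d$ there are at most $n\cdot4j(2d)^{8j}2^{4j}\le nd^{9j}$ possible triples with a given $j$. The sum of $W$ over these triples and all $D$ is therefore at most $nd^{9j}$. Since $\theta m_j=\Theta(j\ell^{5/4})$ and $h\le n$, we conclude that
\[
\ex h(G)\le n^{-\omega(1)}+n\sum_{j\ge1}d^{9j}\exp\big(-\Omega(j\ell^{5/4})\big)=nd^{-\omega(1)}.\qedhere
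\]
\end{proof}

We next show that no vertex is poorly dominated in many clusters. A vertex $u\notin D$ is \textbf{weak} for an $r$-set $D$ if $|N(u)\cap D|\le0.8pr$. Let $\kappa=e^{C_1L}\ell^{L+3}/d$, where $C_1$ is a large constant. Then $\kappa=d^{-1+o(1)}$, and $\kappa=O(\ell^4/d)$ if $d<\log^2n$. So, by~\eqref{eq:param},
\begin{equation}\label{eq:kappa}
\kappa\le d\kappa^2\ll\frac1{\ell\log n}.
\end{equation}

\begin{lem}\label{lem:vertex}
There is a constant $c>0$ such that, for admissible $r$, w.e.p.\ $G$ is $r$-separated and the following holds. For every set $I$ with $|I|\le3$, every vertex is private for at most $\kappa(\Phi(I)+d^2)$ members of $\cR(I)$, and weak for at most $d^{-c}(\Phi(I)+d^2)$ of them.
\end{lem}
\begin{proof}
Fix $I$ and $u\notin I$. If two dominating $r$-sets of $G-u$ violate separation, then with probability at least $1-2\theta$ they both dominate $G$. So Proposition~\ref{prop:pairs}(i) implies that w.e.p.\ $G-u$ is $r$-separated, as is $G$. Condition on such a graph $G-u$, let $\cR'$ be its family $\cR(I)$, and let $M=|\cR'|$. Let $B_k$ count the members of $\cR'$ that contain at most $k$ neighbours of $u$.

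We claim that at most $B_k$ members $D$ of the family $\cR(I)$ of $G$ satisfy $u\notin D$ and $|N(u)\cap D|\le k$. Such a set $D$ dominates $G-u$, so it lies in the cluster of some $D_0\in\cR'$, and distinct sets $D$ give distinct sets $D_0$. If $D_0$ meets $N(u)$, then it dominates $G$, and so $D_0=D$ by the choice of first members. Otherwise $|N(u)\cap D_0|=0$. In both cases $B_k$ counts $D_0$, which proves the claim. Note also that $\Phi(I)\ge M-B_0$.

Let $K=\lceil\log n/L\rceil\le d$, so that $K\beta\le2L/\ell=o(1)$. Any $K$ members of $\cR'$ have pairwise disjoint subsets of size $r'=\lceil(1-K\beta)r\rceil$. Hence $\ex\binom{B_k}K\le(M\pi_k)^K/K!$, where $\pi_k=\pr(\Bin(r',p)\le k)$. By~\eqref{eq:moment}, with probability at least $1-2\ell^{-LK}=1-n^{-\omega(1)}$,
\[
B_k\le e\ell^L\pi_kM+d.
\]
Here $\pi_1=O(\ell\theta^{1-K\beta})\le e^{O(L)}\ell^3/d$, while $\pi_{0.8pr}=d^{-\Omega(1)}$ by Chernoff's bound. In particular $B_0\le B_1\le M/2+d$, so $M\le2(\Phi(I)+d)$. Both bounds follow, since $\ell^L=d^{o(1)}$.
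\end{proof}

Although we do not know the value of $\Phi(I)$, we can now show that it hardly depends on $I$.

\begin{lem}\label{lem:symmetry}
Let $r$ be admissible. W.e.p.\ $\Phi(I)+d^2\sim\Phi(I')+d^2$, uniformly over all sets with $|I|=|I'|\le3$.
\end{lem}
\begin{proof}
Fix $I$ and $I'$, and let $F_I=\log(\Phi(I)+d^2)\in[0,2n]$. For a pair $e$, put $\Delta_e=F_I(G+e)-F_I(G-e)\ge0$. The graph $G+e$ is distributed as $G$ conditioned on an event of probability $p$, so w.e.p.\ it satisfies the conclusion of Lemma~\ref{lem:vertex}. A member of its family $\cR(I)$ dominates $G-e$ unless an end of $e$ is private for it. Hence w.e.p.\ $\Delta_e\le-\log(1-2\kappa)\le3\kappa$.

Let $\cF_0$ be generated by the pairs disjoint from $I\cup I'$. Reveal the other pairs $e_1,e_2,\dots$, at most $6n$ of them, one at a time, obtaining a filtration $(\cF_i)$. The Doob martingale of $F_I$ has increments $(1_{\{e_i\in G\}}-p)c_i$, where $c_i=\ex(\Delta_{e_i}\mid\cF_{i-1})$. By Markov's inequality,
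\[
\pr(c_i>4\kappa)\le\frac{2n}\kappa\,\pr(\Delta_{e_i}>3\kappa)=n^{-\omega(1)}.
\]
So w.e.p.\ the martingale is unchanged if each $c_i$ is replaced by $\min\{c_i,4\kappa\}$. After this replacement its increments are at most $4\kappa$ in absolute value, and its conditional variances sum to $O(d\kappa^2)$. By Freedman's inequality and~\eqref{eq:kappa}, w.e.p.\ $|F_I-\ex(F_I\mid\cF_0)|\le\ell^{-1/2}$. The same holds for $I'$. Finally, a permutation of $I\cup I'$ taking $I$ to $I'$ shows that $\ex(F_I\mid\cF_0)=\ex(F_{I'}\mid\cF_0)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

We first show that polynomially many clusters are enough for robustness.

\begin{prop}\label{prop:robust}
A.a.s.\ the following holds: if $r=\gamma(G)$ is admissible and $\Phi\ge d^5/2$, then $G$ is $(r,1.1d)$-robust.
\end{prop}
\begin{proof}
We may assume that $G$ is good, that $h(G)\le nd^{-10}$ (by Lemma~\ref{lem:hull}), and that the conclusions of Lemmas~\ref{lem:vertex} and~\ref{lem:symmetry} hold for all admissible $r$. The rest of the proof concerns this fixed graph.

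Let $1\le k\le3$. A cluster $\cC$ contributes to $\Phi(I)$ for at least $\binom rk$ and at most $\binom{|\hull|}k$ sets $I$ of size $k$. Since $(|\hull|/n)^k\le\rho^k+7(|\hull|-r)/n$, the average of $\Phi(I)$ over all $k$-sets lies between $(1-o(1))\rho^k\Phi$ and $(\rho^k+7d^{-10})\Phi$. As $\rho^3\Phi\gg d^2$, Lemma~\ref{lem:symmetry} gives
\begin{equation}\label{eq:spread}
\Phi(I)\sim\rho^{|I|}\Phi\qquad\text{uniformly for }|I|\le3.
\end{equation}

Let $A$, $x$, $y$ be as in the definition of robustness, and choose $D$ uniformly from $\cR(\{y\})$. Say that a vertex $u\ne x$ \textbf{fails} if $u\notin D$ and $N(u)\cap D\subseteq N_A(u)$. We must show that with positive probability no vertex fails.

If a weak vertex $u$ fails, then $v\in D$ for some $v\in N_A(u)$. A member of $\cR(\{y\})$ that contains $v$ also belongs to $\cR(\{y,v\})$. So, by Lemma~\ref{lem:vertex} and~\eqref{eq:spread}, the probability that $v\in D$ and $u$ is weak is $O(\rho d^{-c})$ if $v\ne y$, and $O(d^{-c})$ if $v=y$. As $a_y\le2$, some weak vertex fails with probability $O(|A|\rho d^{-c}+d^{-c})=o(1)$.

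If $u$ fails and is not weak, then $D$ contains at least $(0.64-o(1))(pr)^2$ ordered pairs of distinct vertices of $N_A(u)\setminus\{y\}$. By~\eqref{eq:spread}, each such pair lies in $D$ with probability at most $(1+o(1))\rho^2$. Moreover,
\[
\sum_{u\ne x}a_u(a_u-1)\le a_x\sum_{u\ne x}(a_u-1)_+\le2a_x(|A|-a_x)\le\frac{|A|^2}2.
\]
Since $\rho/(pr)=1/d$, Markov's inequality bounds the probability of a failure of this kind by
\[
(1+o(1))\frac{(1.1d)^2/2}{0.64\,d^2}<0.95.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:dense}
Let $p\gg n^{-2/3}\log^2n$ and $k=\min\{j:f(j)\ge d^5\}$. Then $k\in\{r_0,r_0+1\}$, and a.a.s.\ the following holds: if $\gamma(G)\ge k$, then $\gamma(G)=k$ and $G$ is tight.
\end{cor}
\begin{proof}
The first claim follows from Lemma~\ref{lem:first}(i). For a constant $0<\xi<1$, replacing $p$ by $(1-\xi)p$ multiplies $s$ by at least $(1-o(1))/(1-\xi)$. So $f(n,k,(1-\xi)p)=o(1)$ by Lemma~\ref{lem:first}. By continuity, there is $p_0\le p$ with $p_0\sim p$ and $f(n,k,p_0)=d^5$.

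Consider $G_0=\sG(n,p_0)$, coupled so that $G_0\subseteq G$. By Lemma~\ref{lem:first}(i), $k$ is the value of $r_0$ for $p_0$, and $f(n,k-1,p_0)=o(1)$. As $\Lambda\gg\log n$, the integer $k$ is admissible for $p_0$. Since $\Gamma=o(1)$, Proposition~\ref{prop:pairs}(ii) and~(iii) and Chebyshev's inequality show that a.a.s.\ $G_0$ has domination number $k$ and $\Phi=X_k\sim d^5$. By Proposition~\ref{prop:robust}, a.a.s.\ $G_0$ is $(k,1.05d)$-robust, and hence so is $G$. Now apply Lemmas~\ref{lem:typical}(i), \ref{lem:upper} and~\ref{lem:tight}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Suppose first that $p>n^{-1/2}$, and let $k$ be as in Corollary~\ref{cor:dense}. By Lemma~\ref{lem:first}(ii), $f(n,k-1,(1-\eta)p)\le d^5e^{-\Omega(C\ell)}=o(1)$ when $C$ is large. So a.a.s.\ $\gamma(G^-)\ge k$. If $\gamma(G)=\gamma(G^-)$, the corollary then shows that $G$ is tight.

Suppose now that $p\le n^{-1/2}$. By Lemma~\ref{lem:location}, Proposition~\ref{prop:pairs}(i) and Lemmas~\ref{lem:typical} and~\ref{lem:hull}, a.a.s.\ $G$ is good, has the properties in Lemma~\ref{lem:typical}, and satisfies $h(G)\le nd^{-10}$. Let $r=\gamma(G)$. The case $\Phi\ge d^5$ is settled by Proposition~\ref{prop:robust} and Lemmas~\ref{lem:upper} and~\ref{lem:tight}.

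If $\Phi<d^5$, then every hull has size at most $r+\Phi h(G)\le r+1/p$. By Lemma~\ref{lem:typical}(ii), it has $\Omega(s\ell^2)$ private edges. Deleting any one of them leaves a vertex outside the hull with no neighbour in it, and so destroys every member of the cluster. Therefore
\[
\pr\big(\gamma(G^-)=r\mid G\big)\le d^5(1-\eta)^{\Omega(s\ell^2)}\le d^5e^{-\Omega(C\ell)}=o(1)
\]
when $C$ is large.
\end{proof}

\section{Proof of Theorem~\ref{thm:binomial}}\label{sec:binomial}

For part~(i) we need to know that consecutive drops of the domination number are far apart. Give the pairs of vertices independent labels, uniform in $[0,1]$, and let $G_x$ consist of the pairs with label at most $x$. We say that an edge arrives at the time given by its label, and write $G_{x-}$ for the graph just before time $x$.

\begin{lem}\label{lem:spacing}
Let $p\le n^{-3/5}$, let $t>0$ be a constant, and let $p'=(1-tp/\ell^2)p$. Then a.a.s.\ $\gamma(G_{p'})\le\gamma(G_p)+1$.
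\end{lem}
\begin{proof}
For any property $\mathcal P$, the expected number of edges $e$ that arrive at a time $x\in[p',p]$ with $(x,G_{x-},e)\in\mathcal P$ is
\begin{equation}\label{eq:arrivals}
\int_{p'}^p\frac{\ex\,|\{e\notin G_x:(x,G_x,e)\in\mathcal P\}|}{1-x}\,dx.
\end{equation}
By Lemma~\ref{lem:first}, $r_0$ changes by at most one on $[p',p]$. So Lemma~\ref{lem:location}, applied at the two endpoints, shows that a.a.s.\ every integer between $\gamma(G_p)$ and $\gamma(G_{p'})$ is admissible for every $x\in[p',p]$. By~\eqref{eq:arrivals}, it follows that a.a.s., at each arrival time $x\in[p',p]$, the graph $G_{x-}$ is good and has the properties in Lemma~\ref{lem:typical}, with $x$ in place of $p$.

Let $B$ be a large constant. We first show that a.a.s.\ no drop in $[p',p]$ occurs while $\Phi\le d^B$. Let $H$ be a good graph without isolated vertices, and suppose that $\gamma(H+e)<\gamma(H)$. Then some set $D_0$ of size $\gamma(H)-1$ dominates all of $H$ except for one end $u$ of $e$. The sets $D_0\cup\{u'\}$, for $u'\in N[u]$, lie in a single cluster $\cC$, so $N[u]\subseteq\hull$. The first member $D$ of $\cC$ does not contain $N[u]$, as otherwise $D\setminus\{u\}$ would be dominating. Thus $N[u]$ meets $\hull\setminus D$, and there are at most $n(2d+1)\Phi h(H)$ choices for $e$. By~\eqref{eq:arrivals} and Lemma~\ref{lem:hull}, the expected number of drops from such graphs with $\Phi\le d^B$ is at most $(p-p')n^2d^{-\omega(1)}=o(1)$, since $p-p'\le p^2$.

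Now run time backwards from $p$, and stop at the first time $\sigma$ at which the domination number changes. If $\sigma\le p'$, we are done. Otherwise $H=G_{\sigma-}$ has domination number $r=\gamma(G_p)+1$, and we may assume that it has all the properties above, including $\Phi>d^B$. Given the process so far, $G_{p'}$ arises from $H$ by deleting edges independently with probability $\zeta=1-p'/\sigma\le tp/\ell^2$. Note that $\zeta s=O(t/\ell)$ and $n\zeta^2=o(1)$.

Take one set $D_i$ from each cluster of $H$, and let $E_i$ be its set of private edges. By Lemma~\ref{lem:typical}(iii), $|E_i|=O(s\ell^2)$. So $D_i$ dominates $G_{p'}$ with probability
\[
q_i\ge(1-\zeta)^{|E_i|}(1-\zeta^2)^n\sim(1-\zeta)^{|E_i|}\ge d^{-O(t)}.
\]
For $i\ne j$, consider an edge of $E_i\cap E_j$ and its end $u\notin D_i$, which determines it. Either $u\in D_j$, or $u$ is private for $D_i\cup D_j$. Hence $|E_i\cap E_j|\le r+10s$ by Lemma~\ref{lem:typical}(iii). So $D_i$ and $D_j$ both survive with probability at most $(1-\zeta)^{|E_i\cup E_j|}\le(1+o(1))q_iq_j$. If $B$ is large in terms of $t$, then $\sum_iq_i\to\infty$, and by Chebyshev's inequality a.a.s.\ some $D_i$ survives.
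\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binomial}(i)]
Let $\eta$ be as in Theorem~\ref{thm:general}, let $p_i=(1-\eta)^ip$, and let $\mathcal J_i$ be the event that $\gamma(G_{p_{i+1}})>\gamma(G_{p_i})$. By Theorem~\ref{thm:general}, it suffices to show that $\pr(\mathcal J_0)=o(1)$.

Fix a positive integer $m$. Our assumption on $p$ gives $np^{3/2}\ll\ell^2$, so $n^2(p-p_i)=O(n^2p^2/\ell^2)=o(n\sqrt p)$ for $i\le m$. Hence the numbers of edges of $G_{p_i}$ and $G_p$, and so the graphs themselves, are at total variation distance $o(1)$. Each $G_{p_{i+1}}$ arises from $G_{p_i}$ by the same random deletion, so $\pr(\mathcal J_i)=\pr(\mathcal J_0)+o(1)$. By Lemma~\ref{lem:spacing} with $t=Cm$, a.a.s.\ at most one of $\mathcal J_0,\dots,\mathcal J_{m-1}$ occurs. Thus $m\,\pr(\mathcal J_0)\le1+o(1)$, and $m$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binomial}(ii)]
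Here $r^*$ is the integer $k$ of Corollary~\ref{cor:dense}. Since $f(r^*-1)\le1/d$, a.a.s.\ $\gamma(G)\ge r^*$, and the corollary applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binomial}(iii)]
Let $k$ be as in Corollary~\ref{cor:dense}, and put $r=k-1$ and $f=f(r)<d^5$. By Lemma~\ref{lem:first}(i), $f(r-1)=o(1)$. So a.a.s.\ either $\gamma(G)=k$ and $G$ is tight, or $\gamma(G)=r$. In both cases every minimum dominating set has a private edge, by Lemma~\ref{lem:typical}(ii). As in~\cite{MPP}, deleting one such edge for each set shows that $b(G)\le X$. With Lemma~\ref{lem:upper}, this gives the upper bound. For the lower bound only the case $\gamma(G)=r$ remains. We may assume that $f\ge1/d$, as otherwise this case a.a.s.\ does not occur. Then $r$ is admissible.

By Proposition~\ref{prop:pairs}(iii), a.a.s.\ distinct dominating $r$-sets share at most $\beta r$ vertices. On this event, let $Z_v$ count the dominating $r$-sets containing $v$, and let $Z_{u,v}$ count those among them for which $u$ is weak. Off this event, set both to zero.

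Let $t=O(\log n)$, and take $t$ sets of size $r$ whose pairwise intersections have size at most $\beta r$. A vertex outside their union has a neighbour in each of them with probability at most $1-t\theta+t^2\theta^{2-\beta}$. Both $r\theta$ and $n\theta^{2-\beta}$ are $n^{1+o(1)}/d^2\le n^{-\eps}$. So, even if we disregard one further vertex $u$, all $t$ sets are dominating with probability at most
\[
\big(1-t\theta+t^2\theta^{2-\beta}\big)^{n-tr-1}\le2(1-\theta)^{(n-r)t}.
\]
It follows that $\ex\binom{Z_v}t\le2(\rho f)^t/t!$. Taking $t=\lceil2\log n\rceil$ in~\eqref{eq:moment} shows that a.a.s.\ $Z_v=O(\rho f+\log n)$ for all $v$.

If $t$ is constant, the $t$ sets have disjoint subsets of size $(1-o(1))r$. So $u$ is weak for all of them with probability at most $d^{-2c't}$, for a constant $c'>0$ not depending on $t$. This event is independent of the domination of the other vertices outside the union. Hence $\ex\binom{Z_{u,v}}t\le2(\rho fd^{-2c'})^t/t!$. Taking $t=\lceil6/c'\rceil$ in~\eqref{eq:moment} shows that a.a.s.\ $Z_{u,v}=O(1+\rho fd^{-c'})=O(1+f/d)$ for all $u,v$.

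If deleting a set $A$ of edges destroys a dominating $r$-set $D$, then $\emptyset\ne N(u)\cap D\subseteq N_A(u)$ for some $u\notin D$. Distinguishing whether or not $u$ is weak, we see that the number of destroyed sets is at most
\[
\sum_{(u,v):\,uv\in A}\Big(Z_{u,v}+\frac{Z_v}{0.8pr}\Big)=O\big(|A|(1+f/d)\big).
\]
So $b(G)=\Omega(X/(1+f/d))$. If $f\le d$, this is $\Omega(X)$. If $f>d$, then a.a.s.\ $X_r\sim f$ by Proposition~\ref{prop:pairs}(ii), and the bound is $\Omega(d)$.
\end{proof}

\begin{remark}\label{rem:sharp}
Some hypothesis on $f$ is needed in Theorem~\ref{thm:binomial}(ii). Let $n^{-2/3}\log^2n\ll p\le1-\eps$. As in the proof of Corollary~\ref{cor:dense}, there are $k$ and $p_0\sim p$ with $f(n,k,p_0)=\sqrt d$, and a.a.s.\ $\sG(n,p_0)$ has domination number $k$ and $X_k\sim\sqrt d$. Deleting a private edge of each minimum dominating set shows that its bondage number is a.a.s.\ at most $(1+o(1))\sqrt d$.
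\end{remark}

\end{document}
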